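\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bD{\mathbf{D}}
\newcommand\oh{\mathbf{0}}
\newcommand\res{{\upharpoonright}}
\newcommand\pair[1]{\langle #1\rangle}

\begin{document}
\title{Final segments of the d.c.e.\ and $\omega$-c.e.\ Turing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every computable distributive lattice with least and greatest
element is a final segment of the d.c.e.\ Turing degrees. This was known for
finite distributive lattices. In the $\omega$-c.e.\ degrees we also remove
distributivity: every computable upper semilattice with least and greatest
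element, and hence every finite lattice, is a final segment.
\end{abstract}

\maketitle

\section{Introduction}

Consider a set with a computable approximation that starts from the empty set.
The set is \emph{c.e.}\ if the approximation changes at most once on each
argument, \emph{d.c.e.}\ if it changes at most twice, and
\emph{$\omega$-c.e.}\ if the number of changes has a computable bound. We write
$\bD_2$ and $\bD_\omega$ for the Turing degrees of the d.c.e.\ and of the
$\omega$-c.e.\ sets. Both are upper semilattices whose greatest element is
$\oh'$, the degree of the halting set~$K$.

The c.e.\ degrees are dense by a theorem of Sacks (see~\cite{So87}). By
contrast, Cooper, Harrington, Lachlan, Lempp and Soare~\cite{CHLLS91} built a
maximal incomplete d.c.e.\ degree. One may therefore ask what the degrees above
a given degree can look like.

\begin{definition}
Let $\bD$ be $\bD_2$ or $\bD_\omega$. A partial order is a \emph{final segment
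of $\bD$} if it is isomorphic to $\{\mathbf u\in\bD\mid\mathbf e\le\mathbf u\}$
for some $\mathbf e\in\bD$.
\end{definition}

The strongest earlier result that we know of is the following.

\begin{theorem}[Lempp, Liu, Liu, Ng, Peng, Wu~\cite{LLLNPW}]\label{thm:old}
Every finite distributive lattice is a final segment of $\bD_2$ and of
$\bD_\omega$.
\end{theorem}

We remove finiteness from both halves of this theorem, and distributivity from
the second half. \emph{Bounded} means having a least element~$0$ and a greatest
element~$1$.

\begin{theorem}\label{thm:dce}
Every computable bounded distributive lattice is a final segment of~$\bD_2$.
\end{theorem}

\begin{theorem}\label{thm:omega}
Every computable bounded upper semilattice is a final segment of~$\bD_\omega$.
\end{theorem}

\begin{corollary}
\begin{enumerate}
\item The countable atomless Boolean algebra and every computable linear order
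with endpoints are final segments of $\bD_2$. In particular, there is an
incomplete d.c.e.\ degree above which the d.c.e.\ degrees form a dense linear
order. It lies below no maximal incomplete d.c.e.\ degree.
\item The finite final segments of $\bD_\omega$ are exactly the finite lattices.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{thm:dce}, in the last case to $[0,1]\cap\mathbb Q$.
For (2), apply Theorem~\ref{thm:omega} and recall that a finite upper
semilattice with a least element is a lattice.
\end{proof}

The authors of~\cite{LLLNPW} conjecture that all finite join-semidistributive
lattices, and even all interval dismantlable lattices~\cite{AHLN18}, are final
segments of $\bD_2$, and they raise the case of arbitrary finite lattices. Part
(2) settles the corresponding questions for $\bD_\omega$. We do not settle them
for $\bD_2$.

Our proofs are self-contained and do not use Theorem~\ref{thm:old}, but they
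borrow several ideas. Restoring an old computation by extracting numbers from a
large block comes from~\cite{CHLLS91}. Restoring the computation of a strategy
of higher priority, so that this strategy can make progress, is the role of the
controllers in~\cite{LLLNPW}. We use Lachlan's c.e.\ set associated with a
d.c.e.\ set. Coding by axioms that apply only to the correct oracle follows
Posner and Robinson~\cite{PR81} and Kumabe--Slaman forcing~\cite{SS99}.
Approximating a countable structure by finite ones, and obtaining meets from the
absence of splittings, are standard in the study of initial
segments~\cite{La68,LL76,Le83}.

Section~\ref{sec:req} describes what the two constructions share.
Sections~\ref{sec:dce} and~\ref{sec:omega}, which are independent of each other,
prove Theorems~\ref{thm:dce} and~\ref{thm:omega}.

\section{The Requirements}\label{sec:req}

\subsection{The setup}
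Let $L$ be the given structure; we may assume $0\ne1$. Write $L$ as the union of
a computable chain $L_0\subseteq L_1\subseteq\cdots$ of finite sets that contain
$0$ and $1$ and are closed under joins. In Section~\ref{sec:dce} we also take
them closed under meets, which is possible because finitely generated
distributive lattices are finite. Effectively list all triples $(a,b,\Psi)$,
where $a\nleq b$ and $\Psi$ is a Turing functional, as $(a_k,b_k,\Psi_k)$ with
$a_k,b_k\in L_k$. Repetitions are allowed.

We build functions $A_c$ ($c\in L$) whose degrees lie in $\bD$, and meet the
following requirements, where $V$ ranges over sets representing all degrees
in~$\bD$:
\begin{align*}
O&:\ c\le c'\text{ implies }A_c\le_T A_{c'},\\
R_k&:\ A_{a_k}\ne\Psi_k^{A_{b_k}},\\
S(V)&:\ V\oplus A_0\equiv_T K,\text{ or }
       V\oplus A_0\equiv_T A_e\text{ for some }e<1.
\end{align*}
These suffice. Send $c<1$ to $\deg(A_c)$ and $1$ to $\oh'$. This map preserves
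$\le$ by~$O$. It preserves $\nleq$ by the $R$-requirements, since $A_1\le_T K$.
It is onto the degrees of $\bD$ above $\deg(A_0)$ by the $S$-requirements.

\subsection{Nodes and levels}\label{sub:nodes}
Both constructions proceed in \emph{steps} and keep a finite \emph{list} of
\emph{nodes}. We write $\beta<\alpha$ if $\beta$ comes earlier on the list. A
node $\alpha$ has a \emph{level} $k(\alpha)$ and a \emph{context}, and it later
receives a \emph{status}. New nodes keep being appended. The level and context
of a new node are determined by the previous node and its status. When a node
changes status, all later nodes are deleted. No node changes status infinitely
often. So there is an infinite sequence of \emph{final} nodes, which are never
deleted, and each of them has a final status.

The first node has level $0$, and the level rises by at most one from a node to
the next. For $\beta\le\alpha$, let $m(\beta,\alpha)$ be the least level of the
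nodes from $\beta$ to $\alpha$ inclusive.

Each node $\alpha$ has its own version $A[\alpha,c]$ of $A_c$, for
$c\in L_{k(\alpha)}$. Let $\alpha[c]$ be the earliest $\beta\le\alpha$ with
$c\in L_{m(\beta,\alpha)}$. A node $\alpha$ of level $k$ attacks $R_k$ using
$A[\alpha[a_k],a_k]$ and $A[\alpha[b_k],b_k]$.

We will show that the levels of the final nodes tend to infinity. Then
$\alpha[c]$ is the same node $\beta_c$ for almost all final $\alpha$, and we put
$A_c=A[\beta_c,c]$. If $\alpha$ is the last final node of level $k$, then all
later final nodes have larger level, so $\alpha[c]=\beta_c$ for all $c\in L_k$.
Thus this node attacks the true requirement~$R_k$.

\section{The d.c.e.\ degrees}\label{sec:dce}

In this section $L$ is distributive. For each set $W$ under consideration we
guess an element $e$ and try to ensure $W\oplus A_0\equiv_T A_e$. A node whose
diagonalization would change $A_e$ needs $W$ to change as well. If the node keeps
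finding computations but $W$ does not change, it lowers the guess $e$. Its unused
computations then protect the new guess: should $W$ change unexpectedly, we
restore one of them, and the node makes progress.

\subsection{Tracks and contexts}
Let $V_0,V_1,\dots$ list the d.c.e.\ sets, with d.c.e.\ approximations. Put
\[
W_{2i}=\{\pair{x,t}\mid x\in V_{i,t}\setminus V_i\},\qquad
W_{2i+1}(x)=(V_i(x),W_{2i}(x)).
\]
Then $W_{2i}$ is c.e., and $W_{2i+1}\equiv_T V_i$. An initial segment $\sigma$ of
an approximation to $W_{2i}$ or $W_{2i+1}$ is \emph{refuted} by stage $s$ if it
denies $x\in W_{2i}$ for some $x\in W_{2i,s}$, or asserts $x\in V_i$ for some $x$
that has left $V_i$ by stage~$s$. A refuted string is never correct again.

For a node $\alpha$ of level $k$, choose a join-irreducible element $p_\alpha$ of
$L_k$ with $p_\alpha\le a_k$ and $p_\alpha\nleq b_k$. By distributivity,
$\{d\in L_k\mid p_\alpha\nleq d\}$ is closed under joins.

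The context of $\alpha$ consists of \emph{tracks} $0,\dots,2k+1$. Tracks $2i$ and
$2i+1$ form \emph{pair $i$}. Track $j$ has
\begin{itemize}
\item a \emph{name} $(\beta,j)$, where $\beta$ is the first node that has this
track;
\item a \emph{type} $e_j\in L_{\lfloor j/2\rfloor}$; and
\item a finite set of earlier nodes, its \emph{certifiers}.
\end{itemize}
A \emph{new} track has type $1$ and no certifiers. The first node has two new
tracks. Track $j$ is \emph{threatened} by $\alpha$ if $p_\alpha\le e_j$, and a
pair is threatened if one of its tracks is. For $i\le k+1$, let $i^*$ be the
least threatened pair $\ge i$, or $k+1$ if there is none.

The status of $\alpha$ is either \emph{done} or a number of the form $i^*$. It
determines the next node as follows.
\begin{enumerate}
\item If the status is done or $k+1$, the next node has level $k+1$. It has the
tracks of $\alpha$ and two new ones.
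\item If the status is $i\le k$, we call $\alpha$ a \emph{certifier}. Let
$j(\alpha)$ be the first threatened track of pair $i$, and let $c(\alpha)$ be the
greatest element of $L_i$ not above $p_\alpha$. The next node has level $i$ and
keeps the tracks below $j(\alpha)$. Its track $j(\alpha)$ has a new name, has type
$e_{j(\alpha)}\wedge c(\alpha)$, and has the old certifiers together with
$\alpha$. If $j(\alpha)=2i$, its track $2i+1$ is new.
\end{enumerate}
We always have $e_{2i}\le e_{2i+1}$. Indeed, if $j(\alpha)=2i+1$, then track $2i$
is not threatened, so $e_{2i}\le c(\alpha)$. Hence track $2i+1$ is threatened
whenever track $2i$ is.

The type of a track is the meet of the elements $c(\gamma)$ over its certifiers
$\gamma$. So a track not threatened by $\alpha$ has a certifier $\gamma$ with
$p_\alpha\nleq c(\gamma)$. The earliest one is its \emph{guard} for $\alpha$.

The following facts are immediate. If $\gamma<\gamma'$ are certifiers in one
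context, then $j(\gamma)\le j(\gamma')$. If $\gamma$ is a certifier in the context
of $\alpha$, then $\gamma$ and $\alpha$ have the same tracks below $j(\gamma)$,
and the tracks $\ge j(\gamma)$ of $\alpha$ are named after nodes later than
$\gamma$.

\subsection{Runs}
We build a d.c.e.\ set $E$. Partition $\omega$ into consecutive finite blocks
$I_q$, whose sizes are specified below, and call their elements \emph{stamps}.
Step $q$ determines the \emph{cell} $x(q)=\max(E\cap I_q)$ in one of two ways.
\begin{itemize}
\item It \emph{pushes}: it enumerates the least stamp of $I_q$ never used before.
\item It \emph{restores} a stamp $y\in E\cap I_q$: it extracts all larger stamps
of~$I_q$.
\end{itemize}
With a pushed stamp we record the current stage $t$, the list and the statuses at
the end of the step, and a set of tracks that the stamp \emph{marks}. We call
$W_{j,t}\res q$ the \emph{snapshot of $W_j$ at $q$}.

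A cell \emph{respects} $\beta$ if $\beta$ is on its recorded list. It
\emph{obeys} $\beta$ if, in addition, $\beta$ has there the status under
discussion. A cell that respects $\beta$ obeys all nodes before~$\beta$.

For each node $\beta$ and each $c\in L_{k(\beta)}$ we enumerate a set
$G[\beta,c]$ of stamps, and we put
\[
A[\beta,c](q)=\bigl\langle x(q),\,G[\beta,c](x(q))\bigr\rangle .
\]
A node $\alpha$ has a \emph{witness} $w_\alpha$, which is a step number. When
$\alpha$ \emph{moves}, it enumerates $x(w_\alpha)$ into each $G[\beta,c]$, for
$\beta\le\alpha$ on the list, such that
\begin{equation}\label{eq:move}
p_\alpha\le d\le c\quad\text{for some }d\in L_{m(\beta,\alpha)}.
\end{equation}

Suppose the cell at $q$ was pushed at stage $t$ and marks the track $(\beta,j)$
of type $e$. Then it carries the \emph{entry}
$(\sigma,\eta)=(W_{j,t}\res q,\,A_t[\beta,e]\res q)$ of that track. The entry is
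\emph{true} if
\[
\sigma\prec W_j\iff\eta\prec A[\beta,e].
\]

At the end of stage $s$, steps $0,\dots,s-1$ have been executed. They form the
\emph{current run}. Step $q$ may consult the approximations to $W_j\res q$ for
$j\le2q+1$. It may also ask one \emph{question}, namely whether the run contains
a certain finite configuration. When a step is executed afresh, its question has
the answer ``no''.

At stage $s+1$, a step $q<s$ \emph{requires attention} if
\begin{enumerate}[label=(\alph*)]
\item one of the approximations it may consult has changed, or
\item its answer is ``no'', but the run of stage $s$ contains the configuration.
We then say that this run \emph{witnesses} the question.
\end{enumerate}
Take the least such $q$. In case (a), execute steps $q,\dots,s$ afresh.
Otherwise, change the answer to ``yes'', act on it, and execute steps
$q+1,\dots,s$ afresh. If no step requires attention, just execute step~$s$.

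Let $h(q)$ be a computable bound on the number of changes in what step $q$ may
consult. The number of stages at which a step $\le q$ is executed or changes its
answer is at most $N_q=2(N_{q-1}+h(q)+1)$, where $N_{-1}=0$. We take $|I_q|=N_q$.
So we never run out of stamps, $E$ is d.c.e., and the runs converge to a
\emph{final run}. The final nodes of Section~\ref{sub:nodes} are those of the
final run.

\subsection{Plans and certificates}
We define two notions by simultaneous recursion along the list. Both refer to a
run and a stage~$s$.

\begin{definition}\label{def:plan}
Let $\alpha$ have level $k$, and let $i\le k+1$. Let $\delta_1>\dots>\delta_n$
list all certifiers of the tracks below $2i$ in the context of $\alpha$, together
with the guards for $\alpha$ of the tracks $\ge2i$. An \emph{$i$-plan for
$\alpha$ starting at $q$} is a sequence of positions
\[
q<r_0\le q_1<r_1\le\dots\le q_n<r_n
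\]
with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item With oracle $A[\alpha[b_k],b_k]\res r_0$, the functional $\Psi_k$ gives
output $\pair{x(w_\alpha),0}$ on input $w_\alpha$ within time~$s$.
\item The cells in $[q,r_0)$ respect $\alpha$. For each $u$, the cells in
$[q,q_u)$ obey~$\delta_u$.
\item Each $[q_u,r_u)$ carries a certificate for $\delta_u$.
\item Each entry in $[q,q_u)$ of $\alpha$'s track $j(\delta_u)$ would be true in
this run if the snapshot of $W_{j(\delta_u)}$ at $q_u$ were correct.
\item Let $j\ge2i$ be a track threatened by $\alpha$. Then each entry
$(\sigma,\eta)$ of this track in $[q,r_n)$ is \emph{dead}. This means that either
$\sigma$ is refuted by stage $s$, or all of the following hold:
\begin{itemize}
\item $j=2l+1$, and track $2l$ has a guard $\delta_u$;
\item $\sigma$ denies $x\in V_l$ for some $x\in V_{l,t}$ with $t\le s$;
\item for these $x$ and $t$, the snapshot of $W_{2l}$ at $q_u$ denies
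$\pair{x,t}\in W_{2l}$.
\end{itemize}
\end{enumerate}

Let $\delta$ be a certifier with status $i$. A \emph{certificate for $\delta$ on
$[q,r)$} is defined like an $(i+1)$-plan for $\delta$ that starts at $q$ and ends
at $r$, except that only the guards of the tracks $\ge2i+2$ are listed, and that
we also require:
\begin{enumerate}[label=(C\arabic*)]
\item The snapshots of $W_{2i+1}$ in $[q,r)$ all extend the one at~$q$.
\item The cells in $[q,r)$ obey each certifier of a track below $j(\delta)$ in
the context of~$\delta$.
\end{enumerate}
\end{definition}

In the second case of (P5), if the snapshot at $q_u$ is correct, then $x\in V_l$,
so $\sigma\not\prec W_j$. Dead entries stay dead as $s$ grows.

\begin{remark}\label{rem:thin}
An $i^*$-plan yields an $i$-plan: omit the certifiers that are no longer listed.
\end{remark}

\subsection{The construction}
To \emph{test} a certifier $\delta$ of status $i$ at step $q$, ask whether the run
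contains an $(i+1)$-plan for $\delta$ starting at $q$. If the answer is ``no'',
the test \emph{fails}: give $\delta$ the status $(i+1)^*$, delete all later
nodes, and push. If the answer is ``yes'', leave the list unchanged and push a
new stamp.

The steps are grouped into \emph{rounds}. Only the first stamp of a round marks
any tracks. A round has three parts.
\begin{enumerate}
\item Append a node $\alpha$, and push a stamp marking all its tracks.
\item The next step is $w=w_\alpha$. Push, and ask whether the run contains a
$0$-plan for $\alpha$ starting at $w$. If the answer is ``no'', give $\alpha$ the
status $0^*$. If it is ``yes'', keep the stamp $x(w)$, store the witnessing run
and a plan in it, let $\alpha$ move, and follow the plan as described below.
\item Test the certifiers on the list in order, one per step, until a test fails
or all have been tested.
\end{enumerate}

\subsubsection*{Following a plan}
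The nodes $\delta_u$ of a $0$-plan are the guards for $\alpha$. Put
$j_0=2k(\alpha)+2$ and $j_u=j(\delta_u)$, so that $j_0>j_1>\dots>j_n$.

Restore the stored cells in $(w,r_0)$. At step $r_u$, use the current
approximations to check the entries in $[w,r_u)$ of $\alpha$'s tracks below
$j_u$. If one is false and $u<n$, restore the stored cells in $[r_u,r_{u+1})$ and
repeat. Otherwise \emph{stop at $r_u$} and push. If $u=0$, give $\alpha$ the
status done.

If $u>0$, let $t$ be the stage at which step $r_u$ is executed. Keep pushing
until the step number exceeds $\pair{x,t}$ for all $x<r_u$. Then test the last
certifier of a track below $j_u$ in the context of $\alpha$. We call this the
\emph{special test}. If there is no such certifier, or if the test succeeds, give
$\alpha$ the status done. We will see that neither happens in the final run.

\subsection{The verification}
We start with the bookkeeping.

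\begin{lemma}\label{lem:runs}
\begin{enumerate}
\item Suppose step $q$ of the current run asks a question and was last executed
afresh at stage $t$. Then each cell of the run from $q$ on was pushed at a stage
$\ge t$, in a run that agrees with the current one below $q$. Its snapshots
extend the current $W_j\res q$ for $j\le2q+1$. If the answer at $q$ is still
``no'', the cell was pushed while that answer was ``no''.
\item Every restoration is possible. The restored cells have the same
$G$-memberships as when they were stored.
\item Each $A[\beta,c]$ has d.c.e.\ degree.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since stage $t$, no step below $q$ has changed, and neither has anything that
step $q$ may consult. A cell from $q$ on was either pushed since then, or
restored from a run stored since then at a step $\ge q$. Use induction on stages.

(2) Suppose a run is stored at step $w$, and this step has not been executed
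afresh since. An extraction from a block beyond $w$ serves either this stored run
or one stored at a step $w'>w$. In the latter case, by (1), the restored stamp was
pushed after the first run was stored. So no stamp of the first run is extracted.
Moreover, any later move beyond $w$ is made on a stamp pushed later.

(3) The set $E\oplus(E\cap G[\beta,c])$ is d.c.e.\ and computes $A[\beta,c]$.
Conversely, suppose the final $x(q)$ was pushed at stage $t$. No larger stamp of
$I_q$ is in $E$. After stage $t$, no smaller stamp of $I_q$ is extracted or used
in a move. So $A[\beta,c]$ computes this set.
\end{proof}

\begin{lemma}\label{lem:move}
The move of $\alpha$ preserves all clauses of a $0$-plan for $\alpha$, including
the certificates in it.
\end{lemma}

\begin{proof}
Let $\gamma$ be $\alpha$, or be reached from $\alpha$ by repeatedly passing to a
guard. We claim that each $d\in L_{m(\gamma,\alpha)}$ above $p_\alpha$ is above
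$p_\gamma$. This is trivial for $\gamma=\alpha$. Assume it for $\gamma$, and let
$\delta$ be a guard for $\gamma$, of status $i$. The node after $\delta$ has level
$i$, so $m(\delta,\alpha)\le\min\{i,m(\gamma,\alpha)\}$. If
$d\in L_{m(\delta,\alpha)}$ is above $p_\alpha$, then it is above $p_\gamma$, and
so $d\nleq c(\delta)$. As $d\in L_i$, it is above $p_\delta$. This proves the
claim.

By~\eqref{eq:move}, the move enters no $G[\beta,c]$ with $\beta\le\gamma$ and
$p_\gamma\nleq c$. Clauses (P1) and (P4), in the plan and in the certificates
nested in it, mention only such sets. The other clauses do not involve the
sets~$G$.
\end{proof}

From now on we work in the final run.

\begin{lemma}\label{lem:follow}
Suppose $\alpha$ follows a plan and stops at $r_u$. Then all entries in
$[w_\alpha,r_u)$ of $\alpha$'s tracks below $j_u$ are true. If $u>0$, then the
snapshot of $W_{j_u}$ at $q_u$ is incorrect.
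\end{lemma}

\begin{proof}
Suppose $\alpha$ reaches step $r_v$, and $(\sigma,\eta)$ is a false entry in
$[w_\alpha,r_v)$ of its track $j<j_v$. We claim that for some $v'>v$ with
$j_{v'}\in\{j,j-1\}$, the snapshot of $W_{j_{v'}}$ at $q_{v'}$ is incorrect, and
that $j_{v'}=j-1$ only if track $j$ is threatened.

If the track is not threatened, this follows from (P4) and Lemma~\ref{lem:move}.
Suppose it is threatened, with name $(\beta,j)$ and type $e$. Then
$e\in L_{m(\beta,\alpha)}$, so the move entered $G[\beta,e]$. The entry was made
before the move, so $\eta\not\prec A[\beta,e]$. As the entry is false,
$\sigma\prec W_j$. So the second case of (P5) applies, and the snapshot mentioned
there is incorrect. This proves the claim.

In particular, there is no such false entry when $v=n$. With the stopping rule,
this gives the first assertion. If $u>0$, then $\alpha$ continued at $r_{u-1}$
because of a false entry of some track $j<j_{u-1}$. By the first assertion,
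$j\ge j_u$, and $j>j_u$ if track $j$ is threatened. So the claim gives $v'\ge u$
with $j_{v'}\ge j_u$. Hence $v'=u$.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\gamma$ be on the list at step $q$. Let $\delta$ be the last certifier of a
track below $j$ in the context of $\gamma$, and suppose $\delta$ is tested
successfully at step $q$. Let $q'\le q$ be such that the cells in $[q',q)$ obey
$\delta$, and the entries there of $\gamma$'s tracks below $j$ are true.

Then the run that witnessed the test has intervals from $q$ on, one for each
certifier of a track below $j$ in the context of $\gamma$ and in the required
order, that satisfy the conditions \textup{(P2)--(P4)} on these certifiers in a
plan for $\gamma$ starting at $q'$. No cell of that run from $q$ on marks a track
$\ge j(\delta)$ of~$\gamma$.
\end{lemma}

\begin{proof}
The witnessing run agrees with the final run below $q$. Its cells from $q$ on
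were pushed in runs in which the test failed. In those runs all nodes after
$\delta$ were deleted at step $q$. This gives the last assertion.

Let $\delta$ have status $i$, and take the $(i+1)$-plan for $\delta$ in the
witnessing run. Its initial part, up to and including the guards of the tracks
$\ge2i+2$, is a certificate for $\delta$. Here (C1) holds by
Lemma~\ref{lem:runs}(1), and (C2) follows from (P2). The other certifiers in
question are the certifiers of the tracks $\le j(\delta)$ in the context of
$\delta$. The rest of the plan supplies their certificates.

Clause (P2) holds below $q$ by hypothesis, and from $q$ on by the plan for
$\delta$. Clause (P4) holds for the entries below $q$, because they are true and
all snapshots from $q$ on are correct below $q$. From $q$ on, it holds for the
tracks below $j(\delta)$ by the plan for $\delta$, and $\gamma$'s track
$j(\delta)$ has no entries there.
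\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:main}
A node that stops at some $r_u$ with $u>0$ is deleted by its special test.
Furthermore, at the end of each step outside the following of a plan, each node
$\beta$ on the list satisfies:
\begin{enumerate}
\item if $\beta$ has a status, all cells since it received that status obey
$\beta$;
\item all entries so far of the tracks of $\beta$ are true.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on steps. Pushing preserves (1) and (2), since both sides of a
newly pushed entry hold. So suppose $\alpha$ follows a plan from $w=w_\alpha$ and
stops at $r_u$. Its move does not affect the entries before~$w$.

If $u=0$, the restored cells respect $\alpha$, which gives (1). If such a cell
marks a track of a node $\le\alpha$, that track belongs to $\alpha$. So
Lemma~\ref{lem:follow} gives~(2).

Let $u>0$. Put $\gamma=\delta_u$ and $j=j_u$, and let $i$ be the status of
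$\gamma$. Let $\delta$ be the last certifier of a track below $j$ in the context
of $\alpha$, if there is one, and let $q$ be the step of the special test. By (P2)
and (C2), the cells in $[w,q)$ obey~$\delta$.

Suppose the special test fails. Then only the nodes $\le\delta$ remain, and (1)
holds for them. A track of one of these nodes that is marked in $[w,q)$ is a
track below $j(\delta)$ of $\delta$, and hence of $\alpha$. So
Lemma~\ref{lem:follow} gives~(2).

It remains to refute the assumption that $\delta$ does not exist or its test
succeeds. Let $q'$ be the step at which $\gamma$ received the status $i$. That
step asks for an $i'$-plan for $\gamma$, where $(i')^*=i$, and its final answer is
``no''. If $\delta$ exists, consider the run and stage that witnessed the special
test. Otherwise consider the run of any sufficiently late stage. We show that this
run contains an $i$-plan for $\gamma$ starting at $q'$. By Remark~\ref{rem:thin},
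step $q'$ then requires attention at that point, which is a contradiction.

By (1) and (P2), the cells in $[q',q_u)$ obey $\gamma$. So do the cells pushed
after stopping and before the special test. Hence none of these cells marks a
track $\ge j$ of $\gamma$. By Lemma~\ref{lem:move}, the interval $[q_u,r_u)$ still
carries a certificate for $\gamma$. Moving its starting point back to $q'$
therefore preserves (P1)--(P4) for the guards of the tracks $\ge2i+2$.

The entries from $q'$ to the special test of $\gamma$'s tracks below $j$ are true,
by (2) and Lemma~\ref{lem:follow}. So if $\delta$ exists, Lemma~\ref{lem:test}
supplies the remaining intervals. These are for the certifiers of the tracks below
$2i$ and, if $j=2i+1$, for the guard of track $2i$. If $\delta$ does not exist, no
further intervals are needed.

We check (P5). The tracks $\ge2i$ threatened by $\gamma$ are all $\ge j$. By the
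above and Lemma~\ref{lem:test}, their entries in our plan lie in $[q_u,r_u)$.
Those of the tracks $\ge2i+2$ are dead by the certificate. For pair $i$, let
$\rho$ be the snapshot of $W_j$ at $q_u$. It is incorrect by
Lemma~\ref{lem:follow}. By (C1), the entries of pair $i$ in question repeat its
assertions. Also, the approximations below $r_u$ have settled by the stage $t$ at
which step $r_u$ was last executed.

If $\rho$ is refuted, then all these entries are refuted. This is always so when
$j$ is even, since $W_j$ is then c.e. Otherwise $j=2i+1$, and $\rho$ denies
$x\in V_i$ for some $x$ that is in $V_i$. Then $x\in V_{i,t}$, and $\pair{x,t}$
never enters $W_{2i}$. Track $2i$ has a guard for $\gamma$, so $\delta$ exists,
and the certificate of that guard starts at a position $\ge q>\pair{x,t}$. Hence
the second case of (P5) applies.
\end{proof}

\begin{lemma}\label{lem:levels}
The levels of the final nodes tend to infinity, and for each $j$, almost all
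final nodes have the same track~$j$.
\end{lemma}

\begin{proof}
We show by induction on $i$ that only finitely many final certifiers have status
$i$. After the last final certifier of smaller status, pair $i$, once present, is
altered only by certifiers of status $i$. Each of them lowers
$(e_{2i},e_{2i+1})$ in the lexicographic order on the finite set $L_i^2$. This
completes the induction. The lemma follows, since a certifier of status $i$ is
followed by a node of level $i$, and every other node raises the level.
\end{proof}

\begin{lemma}
Each requirement $R_k$ is satisfied.
\end{lemma}

\begin{proof}
Let $\alpha$ be the last final node of level $k$, and let $w=w_\alpha$. Its final
status is done or $k+1$. If it is done, then $\alpha$ stopped at $r_0$ by
Lemma~\ref{lem:main}. So $\Psi_k^{A_{b_k}}(w)=\pair{x(w),0}$ by
Lemma~\ref{lem:move}, whereas the move made $A_{a_k}(w)=\pair{x(w),1}$.

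Suppose $\alpha$ received the status $k+1$ at step $q'$. Then
$A_{a_k}(w)=\pair{x(w),0}$. Assume that $\Psi_k^{A_{b_k}}(w)$ has this value, and
take $r_0>q'$ above the use and the running time. If the context of $\alpha$ has
certifiers, the last one is tested successfully at some step beyond $r_0$. By
Lemma~\ref{lem:main} and Lemma~\ref{lem:test} with $j=2k+2$, the witnessing run
contains a $(k+1)$-plan for $\alpha$ starting at $q'$. Here (P5) is vacuous. If
there are no certifiers, every sufficiently late run contains such a plan. By
Remark~\ref{rem:thin}, this contradicts the final answer ``no'' at step~$q'$.
\end{proof}

\begin{lemma}
The requirements $O$ and $S(V_i)$ are satisfied.
\end{lemma}

\begin{proof}
First, $A[\beta,c]\equiv_T A_c$ for each final $\beta\ge\beta_c$. Indeed, almost
all cells obey $\beta$ by Lemma~\ref{lem:main}. A move on such a cell was made by
some $\alpha\ge\beta$ on a list containing $\beta$. If $c\in L_{m(\beta,\alpha)}$,
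then \eqref{eq:move} says $p_\alpha\le c$ for both $\beta$ and $\beta_c$.
Otherwise $m(\beta,\alpha)=m(\beta_c,\alpha)$. So $A[\beta,c]$ and $A_c$ differ
only finitely.

If $c\le c'$, then $G[\beta,c]\subseteq G[\beta,c']$. Given a member of the larger
set, we can find the move that enumerated it and see whether it entered the
smaller set. This proves~$O$.

Let $(\beta,j)$ be the eventual track $j=2i+1$, and let $e$ be its type. All its
entries are true by Lemma~\ref{lem:main}. Every later final node contributes one
in which both sides hold. From $A_0$ we can list the entries. So each of
$W_j\oplus A_0$ and $A[\beta,e]$ computes the other, by searching for a long entry
that matches the oracle. Thus $V_i\oplus A_0\equiv_T A_e$. Taking $V_i=K$ shows
that $K\le_T A_1$, so $A_1\equiv_T K$. This gives $S(V_i)$ also when $e=1$.
\end{proof}

This proves Theorem~\ref{thm:dce}.

\section{The $\omega$-c.e.\ degrees}\label{sec:omega}

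Now $L$ is a computable bounded upper semilattice. Each $L_k$ is a finite lattice,
although its meets need not be meets of $L$. We use the framework of
Section~\ref{sec:req}, but none of the definitions of Section~\ref{sec:dce}.

\subsection{Bounded queries}
We give a construction with oracle $K$, relying on a standard fact.

\begin{lemma}\label{lem:bq}
Suppose $f(q)$ is computed with at most $h(q)$ queries to $K$, where $h$ is
computable. Then the graph of $f$ is $\omega$-c.e.
\end{lemma}

\begin{proof}
At stage $s$, run the computation with oracle $K_s$ for time $s$. Keep the
previous guess unless it halts with at most $h(q)$ queries. Successive guesses
arise from lexicographically increasing sequences of answers. So there are at most
$2^{h(q)+1}$ of them.
\end{proof}

Let $V_0,V_1,\dots$ list, uniformly, the sets with a computable approximation that
changes at most $x$ times on each argument $x$. Every $\omega$-c.e.\ degree is
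represented: if $X$ has bound $g$, store $X(x)$ at $\pair{x,g(x)}$. We can find
$V_j\res q$ with $q^2$ queries to~$K$.

\subsection{Cells, tracks and contexts}
An \emph{$\alpha$-cell} is a function $u:L_{k(\alpha)}\to\omega$. We read $u(0)$
as a finite set of \emph{entries}, which are triples consisting of a name and two
strings. Let $u|c$ be the restriction of $u$ to the elements $\le c$.

Let $\alpha'$ be the node after $\alpha$. An $\alpha'$-cell $u'$ \emph{projects}
to the $\alpha$-cell $u$ defined as follows. We put $u(0)=u'(0)$. For $c\ne0$,
$u(c)$ is the code of $u'|c^-$, where $c^-$ is the greatest element of
$L_{m(\alpha,\alpha')}$ below~$c$.

At each step $q$ we write a cell for the last node on the list. By projection this
gives a cell $u$ for each node $\alpha$ on the list, and we put
$A[\alpha,c](q)=u|c$. Before the step $t_\alpha$ at which $\alpha$ is appended,
$A[\alpha,c]$ is zero.

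Let $\beta\le\alpha$, and let $c^-$ be the greatest element of
$L_{m(\beta,\alpha)}$ below $c$. While $\alpha$ is on the list, $A[\beta,c](q)$ is
a fixed computable function of $A[\alpha,c^-](q)$. If $c=c^-$, the two values
determine each other. We use these translations without comment. They show that
$A[\beta,c]\equiv_T A_c$ for all final $\beta\ge\beta_c$, and so $O$ holds.

A \emph{predictor for $(j,c)$} at $\alpha$ is a partial computable function $g$.
It is \emph{correct} if $g(A[\alpha,c]\res q)=V_j\res q$ for all $q>t_\alpha$.

A \emph{track} $j$ has a name $(t_\beta,j)$, where $\beta$ is the first node that
has it, and a type $e\in L_j$. If $e<1$, it also has a predictor for $(j,e)$. An
entry with this name and strings $\sigma,\eta$, written at a step $q\ge t_\beta$,
is an \emph{entry of the track}. It is \emph{true} if $\sigma\ne V_j\res q$ or
$\eta=A[\beta,e]\res q$. When $e=1$, we use $K\res q$ in place of
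$A[\beta,e]\res q$.

There are two kinds of nodes, and each has an \emph{oracle} $b<1$.
\begin{itemize}
\item An \emph{$R$-node} of level $k$ has tracks $0,\dots,k$, and $b=b_k$.
\item A \emph{meet node} of level $k$ has tracks $0,\dots,k-1$. It also has
elements $e,b<1$ of $L_k$, a predictor $g$ for $(k,e)$, and a predictor $g'$ for
$(k,b)$. Its task is to produce a predictor for $(k,z)$, where $z$ is the meet of
$e$ and $b$ in~$L_k$.
\end{itemize}
The first node is an $R$-node whose only track has type $1$. A node
\emph{threatens} a track if the type of the track is not below~$b$.

\subsection{The strategies}
Fix a node $\alpha$ with oracle $b$, and put $w=t_\alpha+1$. Let $j_1<\dots<j_n$
be the tracks it threatens, and write $\xi_q=A[\alpha,b]\res q$. We consider
finite extensions $\tau$ of $\xi_w$ by restrictions $u|b$ of $\alpha$-cells. Such
a $\tau$ is \emph{admissible} if each entry in it at a position $q\ge w$, with
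strings $\sigma,\eta$, satisfies the following.
\begin{enumerate}[label=(A\arabic*)]
\item If its name is $(t,j)$ with $t\le t_\alpha$, it is the name of a track of
$\alpha$.
\item If it has the name of $\alpha$'s track $j$, then $|\sigma|=q$ and
$\sigma\succeq V_j\res w$.
\item Suppose that, in addition, this track has type $e\le b$ and first node
$\beta$. Then either $\eta$ is the value of $A[\beta,e]\res q$ determined by
$\tau$, or the predictor of the track converges on that value to a string other
than~$\sigma$.
\end{enumerate}

Let $\vec\rho=(\rho_1,\dots,\rho_i)$ be binary strings, with $i\le n$. An
admissible $\tau\succeq\xi$ is a \emph{$\vec\rho$-extension} of $\xi$ if, from
position $|\xi|$ on,
\begin{itemize}
\item each entry of track $j_l$ with $l\le i$ has $\sigma\succeq\rho_l$, and
\item there are no entries of the tracks $j_l$ with $l>i$.
\end{itemize}

We define c.e.\ relations $P_i(\xi;\rho_1,\dots,\rho_i)$ by downward recursion.
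\begin{itemize}
\item For an $R$-node of level $k$, $P_n(\xi;\vec\rho)$ says that $\Psi_k(w)$
converges on the part of $A[\alpha[b],b]$ determined by some proper
$\vec\rho$-extension of~$\xi$.
\item For a meet node, $P_n(\xi;\vec\rho)$ says that $\xi$ has proper
$\vec\rho$-extensions $\tau,\tau'$ of equal length, with the same restriction to
the elements $\le z$, such that $g'(\tau){\downarrow}\ne g'(\tau'){\downarrow}$.
\item For $i<n$, $P_i(\xi;\vec\rho)$ says that there are a $\vec\rho$-extension
$\tau$ of $\xi$ and distinct strings $\rho,\rho'$ of length $|\tau|$ such that
both $P_{i+1}(\tau;\vec\rho,\rho)$ and $P_{i+1}(\tau;\vec\rho,\rho')$ hold.
\end{itemize}
At step $w$, the node asks whether $P_0(\xi_w)$ holds.

\subsubsection*{If the answer is ``yes''}
The node fixes a finite tree of witnesses and \emph{follows} it, writing one cell
per step. Having reached $\xi$ with $P_i(\xi;\vec\rho)$ and $i<n$, it writes the
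cells of $\tau$. At step $|\tau|$ it chooses, as $\rho_{i+1}$, one of $\rho,\rho'$
that differs from $V_{j_{i+1}}\res|\tau|$. It ends by writing an extension given
by $P_n$, and then has the status \emph{done}. Coordinates not below $b$ are set
to zero, with one exception, described next.

An $R$-node chooses the coordinate $a_k$ of its cell at $w$ so that
$A[\alpha[a_k],a_k](w)$ differs from each of the finitely many values of
$\Psi_k(w)$ on its tree. This is possible because $a_k\nleq b$.

A meet node must choose between $\tau$ and $\tau'$ at the end. Both choices give
the same value of $A[\alpha,e]\res|\tau|$, since a coordinate below both $e$ and
$b$ is below $z$. The node asks whether $g$ converges on this value. If so, it
chooses a string on which $g'$ gives a different output from $g$. If not, it
chooses~$\tau$.

\subsubsection*{If the answer is ``no''}
The node gets the status $0$, and we put $q_0=w$. In general, a node that got the
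status $i$ at step $q_i$ has strings $\vec\rho=(\rho_1,\dots,\rho_i)$ such that
\begin{equation}\label{eq:forced}
\neg P_i(\xi_{q_i};\vec\rho).
\end{equation}
If $i<n$, then at each later step $q$ the node \emph{tests} whether
$P_{i+1}(\xi_q;\vec\rho,V_{j_{i+1}}\res q)$ holds. If the test fails, the node
gets the status $i+1$, with $q_{i+1}=q$ and $\rho_{i+1}=V_{j_{i+1}}\res q$.

\subsubsection*{The next node}
Suppose $\alpha$ has status $i<n$. We say that it \emph{lowers} track $j=j_{i+1}$.
Let $e$ be the type of that track, and let $b^-$ be the greatest element of $L_j$
below $b$. On input $\xi$, search for a string $\rho$ of length $|\xi|$ with
$P_{i+1}(\xi;\vec\rho,\rho)$, and output the first one found. After translation,
this is a predictor $g'$ for $(j,b^-)$. The next node has level $j$ and keeps the
tracks below $j$.
\begin{itemize}
\item If $e=1$, it is an $R$-node, with a new track $j$ of type $b^-$ and
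predictor~$g'$.
\item If $e<1$, it is a meet node for $e$ and $b^-$, with the predictor of the old
track as $g$, and with $g'$ as above.
\end{itemize}

Suppose $\alpha$ has level $k$ and has status $n$ or done. Then the next node is
an $R$-node that keeps all tracks of $\alpha$.
\begin{itemize}
\item If $\alpha$ is an $R$-node, the next node has level $k+1$, and a new track
of type~$1$.
\item If $\alpha$ is a meet node, the next node has level $k$, and a new track $k$
of type $z$. For status $n$, its predictor acts as follows. Given a string,
search for a $\vec\rho$-extension $\tau$ of $\xi_{q_n}$ whose restriction to the
elements $\le z$ is that string and on which $g'$ converges. Output $g'(\tau)$.
For status done, the predictor is empty.
\end{itemize}

\subsection{The construction}
At step $q$, do the following.
\begin{enumerate}
\item Perform the tests of the nodes on the list, in order. At the first failure,
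change the status of that node, delete all later nodes, and go to~(3).
\item If the last node has no status, let it ask its initial question or continue
following its tree.
\item If no cell has been written at this step, append a node. Write a cell that
is zero except at coordinate $0$. There it holds, for each track $j$ of the new
node, the true entry with $\sigma=V_j\res q$.
\end{enumerate}
At most $q+1$ nodes, all of level at most $q$, are involved in step $q$. So the
number of queries to $K$ up to step $q$ is computably bounded. By
Lemma~\ref{lem:bq}, $A[\beta,c]$ has $\omega$-c.e.\ degree for each final~$\beta$.

\subsection{The verification}

\begin{lemma}\label{lem:pred}
Let $\alpha$ be a final node. Then:
\begin{enumerate}
\item all predictors of $\alpha$ are correct;
\item all entries of the tracks of $\alpha$ are true;
\item if its final status is a number $i$, then $\xi_q$ is a $\vec\rho$-extension
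of $\xi_{q_i}$ for every $q\ge q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction along the final nodes. The first node has no predictors. Assume
(1) for $\alpha$.

For (2), it suffices to consider a track $j$ whose first node is $\alpha$. The
entries written when nodes are appended are true. Any other entry of the track is
written while some $\alpha'\ge\alpha$ follows a tree. By (A1), $\alpha'$ has this
track. If $\alpha'$ threatens it, the entry is written after $\alpha'$ has chosen
a string $\rho\not\prec V_j$, and $\sigma\succeq\rho$. So the entry is true. If
$\alpha'$ does not threaten the track, the entry is true by (A3) and the
correctness of the predictor.

For (3), all cells from $w$ on are written by nodes later than $\alpha$. Such a
node has no track named at or before $t_\alpha$ that $\alpha$ lacks. So the cells
satisfy (A1) and (A2) for $\alpha$. They satisfy (A3) by (1) and (2). The nodes
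that write from step $q_i$ on were appended at or after that step. So their
entries of $\alpha$'s track $j_l$ extend $V_{j_l}\res q_i\succeq\rho_l$ for
$l\le i$. They do not have $\alpha$'s tracks $j_l$ for $l>i$. This proves~(3).

It remains to check the new predictor, if any, that $\alpha$ passes on.

Suppose the final status is $i<n$, and let $q>q_i$. The test at $q$ succeeds, so
$\rho=V_{j_{i+1}}\res q$ satisfies $P_{i+1}(\xi_q;\vec\rho,\rho)$. If another
string of length $q$ did too, then by (3), $\xi_q$ would witness
$P_i(\xi_{q_i};\vec\rho)$, contrary to~\eqref{eq:forced}. So the predictor is
correct.

Suppose $\alpha$ is a meet node of level $k$ with final status $n$, and let
$q>q_n$. By (1) and (3), $\xi_q$ is a candidate in the search, and
$g'(\xi_q)=V_k\res q$. A candidate with a different value would, together with
$\xi_q$, contradict~\eqref{eq:forced}. So this predictor is correct as well.

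Finally, a final meet node cannot be done. If it were, then at the end of the
string it followed, $g$ would diverge or disagree with $g'$, contrary to~(1).
\end{proof}

\begin{lemma}
The levels of the final nodes tend to infinity, and for each $j$, almost all
final nodes have the same track~$j$.
\end{lemma}

\begin{proof}
Suppose that, beyond some point, no final node lowers a track below $j$. If a
later final node lowers track $j$, of type $e$, then $e\nleq b^-$. So the track is
replaced, at once or after one meet node, by a track of strictly smaller type in
$L_j$. This can happen only finitely often. By induction, each track is lowered by
only finitely many final nodes. The lemma follows, because an $R$-node that lowers
no track raises the level, and a meet node that lowers no track is followed by an
$R$-node of the same level.
\end{proof}

\begin{lemma}
All requirements $R_k$ and $S(V_j)$ are satisfied.
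\end{lemma}

\begin{proof}
The last final node $\alpha$ of level $k$ is an $R$-node whose status is done or
$n$. If it is done, then $\Psi_k^{A_{b_k}}(w){\downarrow}\ne A_{a_k}(w)$ by
construction. If its status is $n$, then $\Psi_k^{A_{b_k}}(w)$ diverges, by
\eqref{eq:forced} and Lemma~\ref{lem:pred}(3).

Let $e$ be the type of the eventual track $j$. All its entries are true, and
infinitely many have $\sigma\prec V_j$. Since $A_0$ lists the entries,
$V_j\oplus A_0$ computes $K$ if $e=1$, and computes $A_e$ if $e<1$. In the first
case $V_j\oplus A_0\equiv_T K$. In the second case the correct predictor gives
$V_j\le_T A_e$, so $V_j\oplus A_0\equiv_T A_e$.
\end{proof}

This proves Theorem~\ref{thm:omega}.

\section{Final remarks}

The two proofs obtain meets in different ways. In Section~\ref{sec:dce},
distributivity lets a node diagonalize with a single join-prime element, and by
Lemma~\ref{lem:move} one such move spares every guard on which the node relies. In
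Section~\ref{sec:omega} we need no such element, because we can choose freely
between stored strings. But the approximation to that choice may alternate between
two strings several times, and a d.c.e.\ set cannot do so. We have not been able
to combine the two methods. Whether some nondistributive finite lattice is a final
segment of $\bD_2$ remains open.

\end{document}
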